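\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\SGr}{\mathsf{SGr}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Grassmannians of isotropic lines]{Exceptional collections on Grassmannians of isotropic lines\\ via the universal line}
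\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that his Lefschetz collections of vector bundles
on $\SGr(2,2m)$ and $\OGr(2,2m+1)$ are exceptional and full. One argument covers both series.
It derives fullness from the theorems of Beilinson and Kapranov on projective spaces and quadrics,
using a symmetry of the direct images of line bundles from the universal line.
\end{abstract}

\maketitle

\section{Introduction}

The bounded derived category $\Db(X)$ of coherent sheaves on a homogeneous variety $X$ can often
be described by a finite list of vector bundles. We work over an algebraically closed field~$\kk$
of characteristic zero.

\begin{definition}[\cite{B}]
Objects $E_1,\dots,E_N$ of $\Db(X)$ form an {\sf exceptional collection} if
$\Ext^\bullet(E_i,E_i)=\kk$ and $\Ext^\bullet(E_i,E_j)=0$ for $i>j$.
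The collection is {\sf full} if it generates $\Db(X)$ as a triangulated category.
\end{definition}

For irreducible homogeneous bundles, exceptionality is decided by the Borel--Bott--Weil Theorem,
and the real problem is fullness. It was solved by Beilinson~\cite{Bei} for projective spaces and by
Kapranov~\cite{Ka} for usual Grassmannians and quadrics. Kuznetsov~\cite{K} then treated the
Grassmannians $\SGr(2,2m)$ and $\OGr(2,2m+1)$ of two-dimensional isotropic subspaces in a symplectic
space and in an odd-dimensional orthogonal space.

To describe his collections, let $\CU$ be the tautological bundle of rank $2$, let
$\CO(1)=\det\CU^*$, and let $\CS$ be the spinor bundle on $\OGr(2,2m+1)$ (see section~\ref{s_bbw}).
Consider the blocks
$$
\CA_j=(\CO,\CU^*,S^2\CU^*,\dots,S^j\CU^*),
\qquad
\CB=(\CO,\CU^*,\dots,S^{m-2}\CU^*,\CS).
$$

\begin{theorem}[{\cite[Theorems 5.1 and 7.1]{K}}]\label{main}
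For every $m\ge2$ the following are full exceptional collections:
\begin{align}
&\big(\CA_{m-1},\dots,\CA_{m-1}(m-2),\ \CA_{m-2}(m-1),\dots,\CA_{m-2}(2m-2)\big)
&&\text{on $\SGr(2,2m)$},\label{csgr}\\
&\big(\CB,\ \CB(1),\ \dots,\ \CB(2m-3)\big)
&&\text{on $\OGr(2,2m+1)$}.\label{cogr}
\end{align}
\end{theorem}

The same statement for split forms over any field of characteristic zero follows by extension of scalars.

In~\cite{K} fullness is proved by induction on $m$, by restricting to smaller Grassmannians.
For this one must first show that various additional bundles are generated by the collection.
In the symplectic case this uses a family of long exact sequences and a specially constructed exact
bicomplex \cite[Proposition~5.3]{K}. In the orthogonal case it uses two filtrations coming from
Clifford algebras \cite[section~6]{K} and depends on the parity of~$m$.
Later work has mostly aimed at other varieties.
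\begin{itemize}
\item ($\mathsf{Sp}_{2m}$) Guseva and Novikov~\cite{GN} proved that the collections of Kuznetsov and
Polishchuk~\cite{KP} are full on all symplectic Grassmannians, by means of three new kinds of
staircase complexes.
\item ($\mathsf{SO}_n$) Kuznetsov and Smirnov~\cite{KS} found a full exceptional collection on
$\OGr(2,2m)$. Shah~\cite{Sh} extended the semiorthogonality of~\eqref{cogr} to families of quadrics.
\item (Any group) Samokhin and van der Kallen~\cite{SvdK} constructed full exceptional collections
of complexes on all generalized flag varieties, using highest weight structures on representations
of a Borel subgroup.
\end{itemize}

Our purpose is to prove Theorem~\ref{main} with much less. We index the bundles $S^l\CU^*(k)$
by unordered pairs of integers:
\begin{equation}\label{eab}
E_{a,b}=E_{b,a}=S^{b-a-1}\CU^*(a)\quad\text{for $a<b$},\qquad E_{a,a}=0.
\end{equation}
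Think of them as the entries of an infinite symmetric matrix. The Grassmannian parametrizes lines on a
projective space or a quadric $Z$, and each row of the matrix is, up to shifts, the image of the
sequence of line bundles $\CO_Z(i)$ under an exact functor. By the theorems of Beilinson and Kapranov,
a long enough segment of a row (with one spinor bundle if $Z$ is a quadric) generates the whole row.
By symmetry, a complete row supplies an entry in each of the other rows. So the rows can be filled in
one after another. When a segment is one entry too short, the self-duality of $\CU^\perp/\CU$ provides
that entry. There is no induction on $m$, and neither the bicomplex nor Clifford algebras are needed.
No statement of~\cite{K} is used.

Several ingredients have precedents. The use of self-duality in Lemma~\ref{gap} is Kuznetsov's idea:
the isomorphism $\Lambda^{m-1}(\CU^\perp/\CU)\cong\Lambda^{m-2}(\CU^\perp/\CU)$ is the last step in the
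proof of \cite[Lemma~7.3]{K}. We apply it to all higher exterior powers, and in the symplectic case too.
Guseva~\cite{G} proved fullness on $\SGr(3,8)$ by transporting a known collection through a flag variety.
For $Z$ a projective space, the relations within a row are the exact sequences of \cite[section~4]{K}.
These were generalized by Fonarev~\cite{F} to staircase complexes, which Cattani~\cite{C} uses in a
similar step-by-step generation procedure. A version of Lemma~\ref{phik} for Clifford modules is in
\cite[section~3]{Sh}, and Lemma~\ref{crit} is a variant of Orlov's generation theorem
\cite[Theorem~4]{O}. Our contribution is the induction on rows, which makes these ingredients sufficient.

Section~\ref{s_bbw} fixes the notation and treats the exceptionality of the symmetric powers.
Section~\ref{s_line} sets up the method. Section~\ref{s_gr} illustrates it on $\Gr(2,n)$ and is not
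needed afterwards. Theorem~\ref{main} is proved in section~\ref{s_iso}.

\section{The Borel--Bott--Weil Theorem}\label{s_bbw}

Let $W$ be a vector space of dimension $n$ and put $m=\lfloor n/2\rfloor$.
We consider the three cases in the table and call the last two {\sf isotropic}.
$$
\begin{array}{l|l|c|c|c}
X & n & Z & r & d\\
\hline
\Gr(2,W) & n\ge3 & \PP(W) & n & n-2\\
\SGr(2,W) & n=2m\ge4 & \PP(W) & 2m-1 & 2m-3\\
\OGr(2,W) & n=2m+1\ge5 & Q & 2m-2 & 2m-3
\end{array}
$$
Here $Q\subset\PP(W)$ is the quadric of isotropic vectors, $\omega_X\cong\CO(-r)$, and $d$ is the
dimension of the subvariety $X_z\subset X$ of lines through a point $z=[w]\in Z$.
This subvariety is $\PP(W/\kk w)$, $\PP(w^\perp/\kk w)$, or a smooth quadric in $\PP(w^\perp/\kk w)$,
respectively.

By {\sf the collection} on $X$ we mean \eqref{csgr} or \eqref{cogr} in the isotropic cases, and on
$\Gr(2,W)$
\begin{equation}\label{cgr}
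\begin{array}{ll}
\big(\CA_{m-1},\dots,\CA_{m-1}(m-1),\ \CA_{m-2}(m),\dots,\CA_{m-2}(2m-1)\big) & \text{if $n=2m$},\\[2pt]
\big(\CA_{m-1},\dots,\CA_{m-1}(2m)\big) & \text{if $n=2m+1$}.
\end{array}
\end{equation}
It always has $r$ blocks. Let $\Upsilon$ be the set of pairs $(k,l)$ such that $S^l\CU^*(k)$
belongs to it.

Write $X=G/P$, where $G$ is $\mathsf{GL}(W)$, $\mathsf{Sp}(W)$ or $\mathsf{Spin}(W)$.
Irreducible homogeneous bundles on $X$ correspond to irreducible representations of the Levi quotient
of $P$. They are labelled by highest weights $\lambda$, the bundle being the direct image of the line
bundle of weight $\lambda$ on the flag variety of $G$. In the standard coordinates the bundle
$\Sigma^{\alpha,\beta}\CU^*=S^{\alpha-\beta}\CU^*(\beta)=E_{\beta,\alpha+1}$, where $\alpha\ge\beta$,
has weight $(\alpha,\beta,0,\dots,0)$. The Clebsch--Gordan formula reads
\begin{equation}\label{cg}
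S^u\CU\otimes S^v\CU^*\cong\bigoplus_{c=0}^{\min(u,v)}\Sigma^{v-c,\,c-u}\CU^*.
\end{equation}

The {\sf spinor bundle} $\CS$ on $\OGr(2,W)$ is obtained from the ample generator of the Picard group
of $\OGr(m,W)$ by pullback to the variety of isotropic flags and pushforward. In other words, it is the
irreducible bundle of weight $(\frac12,\dots,\frac12)$. The corresponding representation of the Levi group
has the weights $(\frac12,\frac12,\pm\frac12,\dots,\pm\frac12)$, each once. Hence $\CS$ has rank $2^{m-2}$ and
$\CS^*\cong\CS(-1)$. It is generated by its global sections, which form the spin representation $\BS$
of $G$, of dimension $2^m$.

In the three cases we put $\rho=(n,\dots,1)$, $(m,\dots,1)$ and $(m-\frac12,\dots,\frac12)$, respectively.
A weight of $\mathsf{GL}(W)$ is {\sf singular} if two of its entries are equal. In the isotropic cases a
weight is singular if it has a zero entry or two entries of the same absolute value.
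We need only the following part of the Borel--Bott--Weil Theorem.

\begin{theorem}[\cite{D}]\label{bbw}
We have $H^\bullet(X,\CO)=\kk$. If $\lambda+\rho$ is singular, then the irreducible bundle of weight
$\lambda$ is acyclic, that is, all its cohomology groups vanish.
\end{theorem}

In particular, $\Sigma^{\alpha,\beta}\CU^*$ is acyclic under each of the conditions
$$
\text{(i) } 2-r\le\beta\le-1;\qquad
\text{(ii) } 1-r\le\alpha\le-2;\qquad
\text{(iii) $X$ is isotropic and $\alpha+\beta=-r$.}
$$
Indeed, $\lambda+\rho$ equals $(\alpha+r,\beta+r-1,r-2,\dots,1)$ on $\Gr(2,W)$, and it equals
$(\alpha+\frac{r+1}2,\beta+\frac{r-1}2,\frac{r-3}2,\frac{r-5}2,\dots)$ in the isotropic cases.

\begin{lemma}\label{exc}
The bundles $S^l\CU^*(k)$, $(k,l)\in\Upsilon$, form an exceptional collection in the lexicographic order.
\end{lemma}
\begin{proof}
After a twist, it is enough to compute $\Ext^\bullet(S^l\CU^*(k),S^{l'}\CU^*)$ for
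$(k,l),(0,l')\in\Upsilon$ with $k>0$ or $l\ge l'$. By~\eqref{cg} this is the cohomology of the sum of
the bundles $\Sigma^{\alpha,\beta}\CU^*$ with
$$
\alpha=l'-c-k,\qquad \beta=c-l-k,\qquad 0\le c\le\min(l,l').
$$
If $k=0$ and $c=l=l'$, the summand is $\CO$ and contributes $\kk$. We must show that every other
summand is acyclic. It has $\beta\le-1$ and $\alpha\ge-k\ge1-r$. If it is not acyclic, then
$\beta\le1-r$ by~(i) and $\alpha\ge-1$ by~(ii), so
$$
l+l'-2c=\alpha-\beta\ge r-2.
$$
In the isotropic cases the inequality is strict, since (iii) excludes $(\alpha,\beta)=(-1,1-r)$.
For odd~$n$ this contradicts the bounds on $l$ and $l'$. For even $n$ it forces $l=l'=m-1$ and $c=0$.
Then $k=-\beta-l\ge r-m$, so that $(k,l)\notin\Upsilon$, again a contradiction.
\end{proof}

\section{The universal line}\label{s_line}

The universal line $\PP_X(\CU)$ has smooth projections $\pi$ to $X$ and $p$ to $Z$. Put
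$$
\Phi=R\pi_*\,p^*:\Db(Z)\to\Db(X).
$$
Since $\pi$ maps $p^{-1}(z)$ isomorphically onto $X_z$, we have $\Phi(\CO_z)\cong\CO_{X_z}$.
Since $\pi$ is a $\PP^1$-bundle, $\Phi(\CO_Z(i))$ is $S^i\CU^*$ for $i\ge0$, zero for $i=-1$, and
$S^{-i-2}\CU(-1)[-1]\cong S^{-i-2}\CU^*(i+1)[-1]$ for $i\le-2$. In the notation~\eqref{eab} this says that
\begin{equation}\label{row}
\Phi\big(\CO_Z(b-a-1)\big)(a)\cong E_{a,b}\quad\text{up to a shift, for all integers $a$, $b$.}
\end{equation}

We use the following classical facts about $Z$. The category $\Db(\PP(W))$ is generated by
$\CO,\dots,\CO(n-1)$, see~\cite{Bei}. On the quadric $Q$, of dimension $2m-1$, the spinor bundle is a
homogeneous subbundle $\CK\subset\BS^*\otimes\CO_Q$ of rank $2^{m-1}$, and there is an exact sequence
\begin{equation}\label{ott}
0\to\CK\to\BS^*\otimes\CO_Q\to\CK(1)\to0,
\end{equation}
see \cite[section~1 and Theorem~2.8]{Ot}. The category $\Db(Q)$ is generated by
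$\CK,\CO,\dots,\CO(2m-2)$, see~\cite{Ka}.

\begin{lemma}\label{phik}
On $\OGr(2,W)$ we have $\Phi(\CK)\cong\CS^*\cong\CS(-1)$.
\end{lemma}
\begin{proof}
By~\eqref{ott}, the restriction of $\CK$ to a line has degree $-2^{m-2}$ and is a quotient of a sum of
copies of $\CO(-1)$. So it has $h^1=0$ and $h^0=2^{m-1}-2^{m-2}=2^{m-2}$. Thus $\Phi(\CK)$ is a
homogeneous subbundle of $\BS^*\otimes\CO_X$ of rank $2^{m-2}$, as is $\CS^*$. At the base point of $G/P$
the fibers of both are nonzero $P$-submodules of the irreducible $G$-module $\BS^*$, so both contain the
highest weight vector. The fiber of $\CS^*$ is irreducible, hence $\CS^*\subset\Phi(\CK)$.
The ranks agree, so the two subbundles coincide.
\end{proof}

Let $\D\subset\Db(X)$ be the triangulated subcategory generated by the collection.

\begin{definition}
An integer $a$ is {\sf saturated} if $\Phi(F)(a)\in\D$ for all $F\in\Db(Z)$.
\end{definition}

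Formula~\eqref{row} and the symmetry $E_{a,b}=E_{b,a}$ give the principle on which the proof rests:
\begin{equation}\label{sym}
\text{if $a$ or $b$ is saturated, then $E_{a,b}\in\D$.}
\end{equation}
The next two lemmas tell how to recognize saturated integers and how many of them are needed.
All intervals below are intervals of integers.

\begin{lemma}\label{window}
Let $I$ be an interval containing $a$ such that $E_{a,b}\in\D$ for all $b\in I$. Assume that
either $Z=\PP(W)$ and $|I|=n$, or $Z=Q$, $|I|=2m-1$ and $\CS(a-1)\in\D$. Then $a$ is saturated.
\end{lemma}
\begin{proof}
The objects $F$ with $\Phi(F)(a)\in\D$ form a triangulated subcategory $\CT\subset\Db(Z)$.
By~\eqref{row} it contains $\CO_Z(i)$ for all $i$ in an interval $[s,s+|I|-1]$ which contains $-1$.
If $Z=\PP(W)$, these bundles generate $\Db(Z)$. If $Z=Q$, then $\CK\in\CT$ by Lemma~\ref{phik}, and the
twists of~\eqref{ott} by $-1,-2,\dots,s$ give successively $\CK(-1),\dots,\CK(s)\in\CT$.
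The bundles $\CK(s),\CO(s),\dots,\CO(s+2m-2)$ generate $\Db(Q)$.
\end{proof}

\begin{lemma}\label{crit}
If the collection is exceptional and $d+1$ consecutive integers are saturated, then the collection is full.
\end{lemma}
\begin{proof}
An exceptional collection generates an admissible subcategory~\cite{B}, so it is enough to show that
an object $F$ with $\Ext^\bullet(F,\D)=0$ is zero. Let $x\in X$, and let $z$ be a point on the
corresponding line. Choose $d$ sections of the very ample bundle $\CO(1)$ on $X_z$ whose common zero
scheme $T$ is finite and contains $x$. For saturated $a$ we have $\CO_{X_z}(a)=\Phi(\CO_z)(a)\in\D$.
So a suitable twist of the Koszul resolution of $\CO_T$ on $X_z$ has all its $d+1$ terms in $\D$.
Therefore $\Ext^\bullet(F,\CO_T)=0$. As $T$ is finite, Nakayama's lemma shows that $x$ is not in the
support of $F$.
\end{proof}

\section{Usual Grassmannian}\label{s_gr}

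On $X=\Gr(2,W)$ the principle~\eqref{sym} alone fills in the rows.

\begin{theorem}[{\cite[Theorem 4.1]{K}}]
The collection~\eqref{cgr} on $\Gr(2,n)$ is exceptional and full.
\end{theorem}
\begin{proof}
By Lemmas~\ref{exc} and~\ref{crit} it suffices to show that $a=n-1,n-2,\dots,1$ are saturated.
We apply Lemma~\ref{window} to them in this order.

If $a\ge m$, take $I=[a-m,\,a-m+n-1]$. For $b\in I$, $b>a$, the bundle $E_{a,b}$ is $S^l\CU^*(a)$ with
$l\le n-m-2$. For $b\in I$, $b<a$, it is $S^l\CU^*(b)$ with $l\le m-1$, and $l=m-1$ only if
$b=a-m<n-m$. All these bundles belong to the collection.

If $a<m$, take $I=[0,n-1]$. For $0\le b<a$ the bundle $E_{a,b}$ belongs to the collection.
For $a<b\le n-1$ it lies in $\D$ by~\eqref{sym}, since $b$ is already known to be saturated.
\end{proof}

\section{Symplectic and orthogonal Grassmannians}\label{s_iso}

Now let $X$ be isotropic. We prove Theorem~\ref{main}, beginning with exceptionality.

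\begin{lemma}\label{exciso}
The collections~\eqref{csgr} and~\eqref{cogr} are exceptional.
\end{lemma}
\begin{proof}
By Lemma~\ref{exc}, only the pairs in~\eqref{cogr} involving a spinor bundle remain.
So let $X=\OGr(2,W)$ and $r=2m-2$.

Let $0\le l\le m-2$ and $1\le k\le r$. The bundle $\CS\otimes S^l\CU(-k)$ is irreducible, with
$$
\lambda+\rho=(m-k,\ m-1-k-l,\ m-2,\dots,1).
$$
The first entry if $k\ge2$, and the second if $k=1$, is an integer of absolute value at most $m-2$.
So this weight is singular and $\Ext^\bullet(S^l\CU^*(k),\CS)=0$. By Serre duality also
$\Ext^\bullet(\CS(r-k),S^l\CU^*)=0$, where $r-k$ runs over $[0,r-1]$.

Now let $0\le k\le r-1$. The list of weights of $\CS$ shows that $\CS^*\otimes\CS(-k)$ is a direct sum of
irreducible bundles with $\lambda=(-k,-k,1,\dots,1,0,\dots,0)$. If $k\ge1$, the absolute values of the
$m$ entries of $\lambda+\rho$ lie in the set $\{\frac12,\frac32,\dots,m-\frac32\}$ of size $m-1$,
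so two of them coincide. If $k=0$ and $\lambda\ne0$, the second and third entries of $\lambda+\rho$
coincide. Finally, $\CO$ occurs in $\CS^*\otimes\CS$ exactly once, by Schur's lemma.
Hence $\Ext^\bullet(\CS(k),\CS)$ is $\kk$ for $k=0$ and zero for $1\le k\le r-1$.
\end{proof}

For fullness we need one relation that has no counterpart in section~\ref{s_gr}.

\begin{lemma}\label{gap}
If $b-a\ge m$ and all integers strictly between $a$ and $b$ are saturated, then $E_{a,b}\in\D$.
\end{lemma}
\begin{proof}
Put $j=b-a-1\ge m-1$, so that $E_{a,b}=S^j\CU^*(a)$. First we note that
\begin{equation}\label{lower}
S^u\CU\otimes S^v\CU^*(a)\in\D\qquad\text{for $u\ge0$ and $0\le v<j$.}
\end{equation}
Indeed, by~\eqref{cg} this bundle is a sum of bundles $E_{a+c-u,\;a+v-c+1}$ with $0\le c\le v$.
The second index lies strictly between $a$ and $b$, so~\eqref{sym} applies.

The bundle $\CN=\CU^\perp/\CU$ is the only cohomology of the complex $\CU\to W\otimes\CO\to\CU^*$,
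placed in degrees $-1,0,1$. As the characteristic is zero, $\Lambda^i\CN$ is quasiisomorphic to the
$i$-th exterior power of this complex. The latter consists of the summands
$$
S^u\CU\otimes\Lambda^{i-u-v}W\otimes S^v\CU^*\quad\text{in degree $v-u$},\qquad u,v\ge0,\quad u+v\le i.
$$
By~\eqref{lower} we get $\Lambda^i\CN(a)\in\D$ for all $i<j$. For $i=j$ the only summand not covered
by~\eqref{lower} is the last term $S^j\CU^*$ of the complex. So it remains to see that
$\Lambda^j\CN(a)\in\D$.

Now $\CN$ is self-dual of rank $n-4$, and $\det\CN\cong\CO$. Therefore
$\Lambda^j\CN\cong\Lambda^{n-4-j}\CN$, negative exterior powers being zero.
Since $n-4-j\le m-2<j$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $r\ge 2m-2=d+1$. By Lemmas~\ref{exciso} and~\ref{crit} it is enough to show that
$1,2,\dots,r$ are saturated. In the orthogonal case the collection contains $\CS(a-1)$ for all
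$1\le a\le r$. So in both cases Lemma~\ref{window} asks only for an interval $I\ni a$ of $r+1$ integers
with $E_{a,b}\in\D$ for all $b\in I$.

\smallskip
\emph{Step 1: $r-m<a<r$.} Take $I=[a+m-1-r,\ a+m-1]$, which consists of nonnegative integers.
For $b\in I$, $b>a$, we have $E_{a,b}=S^l\CU^*(a)$ with $l\le m-2$.
For $b\in I$, $b<a$, we have $E_{a,b}=S^l\CU^*(b)$ with $l\le r-m$. Here $l\le m-2$, except in the
symplectic case for $b=a-m$, when $l=m-1$ and $b\le m-2$. All these bundles belong to the collection,
so $a$ is saturated.

\smallskip
\emph{Step 2: $1\le a\le r-m$.} By descending induction we may assume that $a+1,\dots,r-1$ are saturated.
Take $I=[0,r]$. For $0\le b<a$ the bundle $E_{a,b}$ belongs to the collection, since
$a-b-1\le r-m-1\le m-2$. For $a<b<r$ it lies in $\D$ by~\eqref{sym}. For $b=r$ it lies in $\D$ by
Lemma~\ref{gap}, since $r-a\ge m$. So $a$ is saturated.

\smallskip
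\emph{Step 3: $a=r$.} Take $I=[0,r]$ again. We have $E_{r,b}\in\D$ for $0<b<r$ by~\eqref{sym}, and
$E_{0,r}\in\D$ by Lemma~\ref{gap}, since $r\ge m$. So $r$ is saturated too, and the collection is full.
\end{proof}

\end{document}
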